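# On the role of interactions in black-hole lasing: number and growth rates of the unstable modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact analysis of the lasing instability of a one-dimensional Bose-Einstein condensate with position-dependent potential and interaction constant. Outside a non-generic set of stationary states, which we characterize, the number of growing Bogoliubov modes equals the number of directions of negative energy. This proves, for generic profiles, the equivalence of energetic and dynamical instability conjectured by Michel and Parentani. A pattern of $N$ dark fringes reflected by a convex trap generically carries $2N-1$ or $2N$ growing modes at every interaction strength in the cavity, including zero. For a non-interacting cavity behind a sharp step, we bound all growth rates by a constant times the trap slope and derive an exact long-cavity sum rule for them.

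## 1. Introduction

A supersonic region enclosed by two sonic horizons can amplify its own Hawking radiation, an effect known as black-hole lasing [1]. The growing density modulation seen by Steinhauer in an atomic condensate was first attributed to this effect [2]. Later studies traced it to Bogoliubov-Cherenkov emission [3–5], and the competition between the two mechanisms was examined in [6].

Tettamanti, Carusotto and Parola [7] approached the question by varying the interaction constant $g_L$ beyond the potential step. Their simulations gave essentially the same fringes for three values of $g_L$, including $g_L=0$. Since the cavity then obeys a linear equation, they concluded that the growth is not due to lasing. Their argument is limited to times before the reflected atoms return to the step. It leaves open whether the closed cavity lases, how fast it does so, and whether $g_L$ matters there.

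The lasing spectrum has been studied semiclassically for well-separated horizons [8], numerically [9,10], and by matching in piecewise homogeneous flows [11,13]. Michel and Parentani [11,12] were led to conjecture that every energetically unstable flow of this kind is dynamically unstable. The conjecture is stated in this form, and checked numerically for square wells, in [13]. We know of no general proof.

In this work we count the growing modes for general profiles (Theorem 1). We then show that the count for a fully developed fringe pattern is essentially independent of $g_L$ (Theorem 2). A linear cavity therefore does lase, and what limits the effect is its rate. For the non-interacting model of [7] we bound this rate and compute its sum over all modes (Theorem 3).

Counting unstable eigenvalues with an indefinite energy is an established method [14–16]. So is the idea that a negative-energy eigenvalue embedded in the continuum is destabilized by perturbations [17]. Here these tools must be adapted to a gapless phonon spectrum and to a condensate with nodes, and the removal of embedded eigenvalues must be proved rather than assumed.

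## 2. The physical system and the linearized model

With $\hbar=m=1$, the Gross-Pitaevskii equation is

$$i\partial_t\psi=-\tfrac12\psi''+U(x)\psi+g(x)|\psi|^2\psi. \tag{1}$$

The functions $U$ and $g$ are piecewise continuous, and $g\ge0$ is bounded. We write a stationary state as $\psi_0=\phi(x)e^{i\theta(x)-i\mu t}$, where $\phi$ is real and may change sign. The flow velocity is $v=\theta'$, the current $\phi^2v$ is constant, and $c^2=g\phi^2$.

We call an end of the line a *condensate end* if $U,g,\phi,\phi',v$ converge exponentially there, with limiting values $c^2>v^2$. The right end is always of this kind. On the left we allow two possibilities.

- **Flowing geometry.** The left end is also a condensate end and the current is nonzero. This is the usual black-hole laser setting.
- **Trap geometry.** As $x\to-\infty$, $U\to+\infty$ and $\phi$ decays. All atoms are reflected, so $v=0$. This is the stationary, closed-cavity version of the system in [7].

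Let $N$ be the number of zeros of $\phi$, that is, of dark fringes. In the flowing geometry $N=0$.

Setting $\psi=(\phi+a+ib)e^{i\theta-i\mu t}$ and $F=(a,b)$, we obtain the Bogoliubov equations

$$\partial_tF=AF,\qquad AF=(L_-b-Wa,\;-L_+a-Wb), \tag{2}$$

where

$$L_-=-\tfrac12\partial_x^2+V,\qquad L_+=L_-+2c^2,\qquad W=v\partial_x+\tfrac12v',$$

and $V=U+c^2+v^2/2-\mu$. Note that $L_-\phi=W\phi=0$, and that $V$ decays exponentially at a condensate end. The conserved energy is

$$E(F,F)=\langle a,L_+a\rangle+\langle b,L_-b\rangle+2\,\mathrm{Re}\langle a,Wb\rangle. \tag{3}$$

From now on $a$ and $b$ may be complex. A *mode* is a normalizable solution of $AF=\gamma F$, with $\gamma=\Gamma-i\Omega$. We denote by $\mathcal N$ the number of modes with $\Gamma>0$, counted with algebraic multiplicity. A non-real $\gamma$ and its conjugate count separately.

Static density perturbations at fixed current obey

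$$Hh=0,\qquad H=L_+-2v^2. \tag{4}$$

In a uniform supersonic region, $h$ is the Cherenkov wave of wavenumber $2\sqrt{v^2-c^2}$. Let $N_C$ be the number of zeros of the solution $h$ that decays as $x\to-\infty$.

We call a state *exceptional* if this $h$ is normalizable, or if there is a mode with $\Gamma=0$ and $\Omega\ne0$. The second case is a bound state inside the phonon continuum.

## 3. Exact results: the role of interactions

### 3.1 The number of growing modes

**Theorem 1.** *In both geometries, the largest dimension of a subspace on which $E$ is negative definite is*

$$\nu=N+N_C. \tag{5}$$

*One always has $\mathcal N\le\nu$, and $\mathcal N=\nu$ unless the state is exceptional.*

*Exceptional states are non-generic in the following sense. Let $I$ be any compact interval on which $\inf c^2>0$. For small continuous $\varepsilon$ supported in $I$, the change $g\to g+\varepsilon$, $U\to U-\varepsilon\phi^2$ leaves $\psi_0$ stationary. The $\varepsilon$ for which $\psi_0$ is exceptional form a countable union of closed nowhere dense sets in the supremum norm.*

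**Proof.** *Step 1: the energy.* Put $V_+=\max(V,0)$ and $\rho=(1+x^2)^{-2}$, and define

$$\mathcal Y=\{f: f',\,(1+V_+)^{1/2}f\in L^2\},\qquad \mathcal X=\{f: f',\,(\rho+V_+)^{1/2}f\in L^2\}.$$

Let $Y=\mathcal Y\times\mathcal Y$ and $X=\mathcal Y\times\mathcal X$. The larger space allows phase perturbations that do not decay.

The space $Y$ is dense in $X$. Indeed, $f'\in L^2$ gives $|f|^2=o(|x|)$, so slowly varying cutoffs converge. Moreover, with $Y^*$ the dual of $Y$,

$$X\cap Y^*=Y, \tag{6}$$

because $f\in H^{-1}$ and $f'\in L^2$ imply $f\in L^2$.

The form $E$ is bounded on $X$. At a condensate end its limiting density is

$$\tfrac12|a'|^2+\tfrac12|b'+2va|^2+2(c^2-v^2)|a|^2,$$

which is positive definite in $(a,a',b')$. Lower-order terms with localized coefficients are compact. Hence $E$ is a compact perturbation of a coercive form, and its null space $X_0$ and negative index $\nu$ are finite-dimensional and finite, respectively. Thus $X/X_0$, with the inner product $E$, is a Pontryagin space of index $\nu$.

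In the trap geometry $W=0$, so $\nu$ is the total number of negative eigenvalues of $L_-$ and $H=L_+$. In the flowing geometry, setting $b=\phi\beta$ gives

$$E(F,F)=\langle a,Ha\rangle+\tfrac12\int|\phi\beta'+2va|^2dx.$$

For each $a$, the function $\phi\beta'+2va$ ranges over all of $L^2$, so $\nu$ is the number of negative eigenvalues of $H$. In both cases Sturm's oscillation theorem gives (5). If $h$ is not normalizable, $X_0$ is spanned by the phase rotation $(0,\phi)$.

*Step 2: the count.* Write $A=\mathcal J\mathcal H$, where $\mathcal J(f_1,f_2)=(f_2,-f_1)$ and $\mathcal H:X\to Y^*$ represents $E$. Then $\ker A=X_0$.

Without the bounded term $2c^2$, the operator $A$ acts on $a\pm ib$ as $\mp i(L_-\mp iW)$. The operators $L_-\mp iW$ are self-adjoint in $L^2$, with form domain $\mathcal Y$. Therefore $\lambda-A:Y\to Y^*$ is invertible for real $|\lambda|>2\sup c^2$. The formula

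$$R_\lambda G=\lambda^{-1}\left[G+(\lambda-A)^{-1}AG\right]$$

gives a bounded solution operator for $(\lambda-A)F=G$ on $X$. The solution is unique by (6).

If $F,G,AF,AG\in Y$, the antisymmetry of $\mathcal J$ gives $E(AF,G)=-E(F,AG)$. Consequently

$$E(R_\lambda F,G)=-E(F,R_{-\lambda}G)$$

on $Y$, and by density on $X$. So $iA$ is self-adjoint in $X/X_0$.

We use two standard facts about a self-adjoint operator in a Pontryagin space of index $\nu$ [14].

- The generalized eigenvectors for the open upper half-plane span a neutral subspace, whose dimension is at most $\nu$.
- There is a $\nu$-dimensional nonpositive invariant subspace whose eigenvalues lie in the closed upper half-plane (Pontryagin's theorem).

For $iA$, the upper half-plane is $\Gamma>0$. Generalized eigenvectors with $\gamma\ne0$ lift uniquely from $X/X_0$ to $X$, and they belong to $Y$ by (6). The first fact thus gives $\mathcal N\le\nu$.

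Suppose now that the state is not exceptional. Then there is no eigenvalue with $\Gamma=0$ and $\Omega\ne0$. A zero eigenvector in the quotient would satisfy $AF=d\,(0,\phi)$ for a constant $d$. Since $(0,\phi)\notin Y^*$, we get $d=0$ and $F\in X_0$. All $\nu$ eigenvalues in Pontryagin's theorem therefore have $\Gamma>0$.

*Step 3: exceptional states.* A zero eigenvalue of $H$ is isolated and simple, and a nonzero $\varepsilon\ge0$ strictly raises it. The corresponding set of $\varepsilon$ is therefore closed and nowhere dense.

Now take $\gamma=-i\Omega$. By conjugation we may assume $\Omega>0$. At a condensate end, the dispersion relation

$$(\Omega-vq)^2=c^2q^2+q^4/4$$

has two simple real roots and one complex-conjugate pair. Hence exactly one solution $F$, up to a factor, decays at $+\infty$.

Choose two independent solutions $Z_1,Z_2$ that at $-\infty$ are asymptotic to the two plane waves (flowing geometry) or decay (trap geometry). These solutions and $F$ can locally be chosen smooth in $(\varepsilon,\Omega)$. If $F$ is normalizable, both conserved Wronskians $[Z_j,F]$ vanish. Green's identity gives, up to a fixed nonzero factor,

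$$\delta[Z_j,F]=\int_I\delta\varepsilon\,\phi^2\,\overline{a_{Z_j}}\,a_F\,dx. \tag{7}$$

The component $a$ of a nonzero solution cannot vanish on a subinterval of $I$. If it did, (2) would give $\phi^2\beta'=d$ and $\gamma\beta=-v\beta'$ there, with $d$ constant. Hence $d[\gamma\phi^{-2}+(v\phi^{-2})']=0$. Since $\gamma$ is imaginary and nonzero, $d=0$, and then $\beta=0$.

The two functions $\overline{a_{Z_j}}a_F$ are thus linearly independent, and (7) has real rank at least two.

Restrict $\Omega$ to $[1/l,l]$. The set of $\varepsilon$ for which both Wronskians vanish at some such $\Omega$ is closed. Through any given $\varepsilon$, compactness provides an affine family of some finite dimension $r$ on which (7) has rank at least two for all these $\Omega$. Nearby zeros in $(\varepsilon,\Omega)$ lie in finitely many manifolds of dimension $r-1$, whose projections onto the family have measure zero. The closed set therefore has empty interior. Taking the union over integers $l$ completes the proof. ∎

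### 3.2 Dependence on the interactions in the cavity

**Theorem 2.** *In the trap geometry, $N\le\nu\le2N$. Suppose further that all zeros of $\phi$ lie in $x<0$, and that $g$ equals a constant $g_L$ there.*

*(a) If $g_L=0$, then $\nu=2N$.*

*(b) If $g_L>0$, and $U$ is $C^2$ with $U'<0$ and $U''\ge0$ on $x<0$, then $\nu=2N-1$ or $\nu=2N$.*

No smallness of $g_L$ is required, and the potential step may have any shape in $x\ge0$.

**Proof.** Since $L_+\ge L_-$, we have $N_C\le N$. If $g_L=0$, then $h\propto\phi$ on $x<0$, so $N_C=N$.

For (b) we must show that $N_C\ge N-1$. Work on $x<0$ and put $\mathcal K=\mu-U$, so that $\mathcal K'>0$, $\mathcal K''\le0$ and

$$\phi''=2(g_L\phi^2-\mathcal K)\phi,\qquad h''=2(3g_L\phi^2-\mathcal K)h.$$

Consider a nodal interval ending at a zero of $\phi$, with the sign chosen so that $\phi>0$. At its first critical point $\phi''\le0$. Equality would give $\phi'''=-2\mathcal K'\phi<0$, contradicting $\phi'>0$ just before that point. Beyond it, $g_L\phi^2-\mathcal K$ decreases, so $\phi''<0$ up to the next zero. The critical points $\xi_j$ and zeros $x_j$ therefore alternate:

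$$\xi_1<x_1<\xi_2<\dots<\xi_N<x_N.$$

The fringe heights $n_j=\phi(\xi_j)^2$ decrease. To see this, note that

$$\tfrac12\phi'^2-(n_j-\phi^2)\left[\mathcal K-\tfrac12g_L(n_j+\phi^2)\right]$$

vanishes at $\xi_j$ and has derivative $-\mathcal K'(n_j-\phi^2)$. At a first return of $\phi^2$ to $n_j$, it would be both negative and equal to $\phi'^2/2$. Hence $\phi^2<n_j$ for $\xi_j<x<0$.

Now define $P=\phi'h'-\phi''h$ and $Q=\phi h'-\phi'h$. They satisfy

$$P'=2\mathcal K'\phi h,\qquad Q'=4g_L\phi^3h,\qquad (h/\phi)'=Q/\phi^2. \tag{8}$$

We claim that $\phi h>0$ and $Q>0$ at every $\xi_j$. Choose $\phi,h>0$ near $-\infty$, where $Q\to0$. The last two equations in (8) then give the claim at $\xi_1$.

Assume the claim at $\xi_j$, so that also $P(\xi_j)=-\phi''h>0$. On $(\xi_j,\xi_{j+1})$, the ratio $r=h/\phi'$ starts from $-\infty$ and obeys $r'=P/\phi'^2$. Set

$$G_P=\int_{\xi_j}^x\mathcal K'(\phi^2)'=\mathcal K'(\phi^2-n_j)-\int_{\xi_j}^x\mathcal K''(\phi^2-n_j),\qquad G_Q=g_L(\phi^4-n_j^2).$$

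Both functions are nonpositive and vanish quadratically at $\xi_j$. Since $P'=G_P'r$ and $Q'=G_Q'r$, integration by parts gives

$$P(x)-P(\xi_j)=G_Pr-\int_{\xi_j}^xG_Pr',$$

and likewise for $Q$. By continuity, $P\ge P(\xi_j)>0$ and $Q\ge Q(\xi_j)>0$ for as long as $r\le0$.

The integral of $1/\phi'^2$ diverges at $\xi_{j+1}$, so $r$ reaches zero at some $x_*<\xi_{j+1}$. There $P=\phi'h'$ and $Q=\phi h'$ are both positive. Thus $\phi\phi'>0$, which means $x_*>x_j$. From $x_*$ to $\xi_{j+1}$, the last two equations in (8) keep $h/\phi$ and $Q$ positive.

This closes the induction. It also gives a zero of $h$ in each of the $N-1$ intervals $(\xi_j,\xi_{j+1})$. ∎

## 4. Interpretation of the mode count

By Theorem 1, a non-exceptional state is dynamically unstable exactly when its energy has a negative direction. This is the Michel–Parentani equivalence, together with the number of modes. Physically, a negative-energy excitation grows by radiating phonons, unless its coupling to the continuum happens to vanish.

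As a check, take a flow with uniform density and speed $|v|$. Let the sound speed be $c_L<|v|$ on an interval of length $\ell$, and $c>|v|$ outside. Then $H$ describes a square well, and

$$\nu=\left\lceil\frac2\pi\left(\ell\sqrt{v^2-c_L^2}-\arctan\sqrt{\frac{c^2-v^2}{v^2-c_L^2}}\right)\right\rceil. \tag{9}$$

The jumps of $\nu$ are exactly the integer and half-integer thresholds of [11], at which an imaginary frequency appears or turns into a complex pair. The thresholds themselves are exceptional states. Nothing singular happens in (9) at $c_L=0$.

Theorem 2 shows that the insensitivity to $g_L$, seen in [7] for the density profile, holds for the number of unstable modes. A linear cavity can lase because it only has to store negative-energy waves. The pairs are created in the adjacent interacting condensate. In the trap geometry the net flow vanishes, so "lasing" refers to this mechanism rather than to a pair of horizons in the strict sense.

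These results do not contradict the early-time conclusion of [7], because the mechanism needs waves that return to the step. They show that the linearity argument cannot be continued beyond that time. We therefore turn to the growth rates.

## 5. Analytical understanding of the growth rates

We take $g_L=0$ and a sharp step, as in the analytical section of [7], and work in the trap geometry. For $x>0$, let $U=0$ and choose units with $g=\mu=1$. For $x<0$, let $g=0$ and

$$U(0^-)=-U_s<0,\qquad |U'|\le\alpha.$$

The kinetic energy at the foot of the step is $K=1+U_s>1$.

We consider states with $\phi>0$ on $x\ge0$, where $\phi'=1-\phi^2$. Put $s=\phi(0)$ and $p=1-s^2$. The matching condition equates $p/s$ to the logarithmic derivative of the cavity solution. It has exactly one positive root $s$ whenever that derivative is finite.

### 5.1 The secular equation

The modes on $x>0$ are the known soliton solutions [18]. For $y=e^{-\kappa x}(\phi+\kappa/2)$, differentiation gives

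$$L_-y=\tfrac12\kappa y',\qquad L_+y'=(\tfrac12\kappa^3-2\kappa)y.$$

Hence $(a,b)=(y',2\gamma y/\kappa)$ solves $AF=\gamma F$ when $\gamma^2=\kappa^2-\kappa^4/4$. For $\Gamma>0$ the decaying roots are

$$\kappa_{1,2}=\sigma\pm\sqrt{1-\gamma},\qquad \sigma=\sqrt{1+\gamma}.$$

All square roots are principal. Using $\kappa^2=2\sigma\kappa-2\gamma$ and writing $\tilde\kappa=2\sigma-\kappa$, the boundary values at $x=0$ are

$$a=(\sigma+s)(\tilde\kappa-\sigma-s),\qquad b=s\tilde\kappa+\gamma,$$
$$a'=-2sa-\gamma\tilde\kappa,\qquad b'=(\sigma-s)a+(p-\gamma)(\sigma+s).$$

Both solutions satisfy $F'(0)=MF(0)$, with

$$M=\frac1\eta\begin{pmatrix}-\eta^2-s^2&-\gamma\\ \gamma&p-\gamma\end{pmatrix},\qquad \eta=s+\frac{\gamma}{\sigma+s}. \tag{10}$$

Here $\det M=2\gamma-2sp/\eta$. The double root at $\gamma=1$ is covered by continuity.

In the cavity, $w_\pm=a\pm ib$ obey the Schrödinger equations $w_\pm''=-2(1-U\pm i\gamma)w_\pm$. Let $m_\pm=w_\pm'(0)/w_\pm(0)$ for their decaying solutions. The cavity condition is $F'(0)=M_LF(0)$, where $M_L=\mathrm{diag}(m_+,m_-)$ in the variables $w_\pm$.

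The growing modes are the zeros of the Evans function

$$D=\eta\det(M_L-M)=\eta m_+m_-+\tfrac12B(m_++m_-)+i\gamma(m_+-m_-)+2\gamma\eta-2sp, \tag{11}$$

where $B=\eta^2+2s^2+\gamma-1$. As usual, the order of a zero is its algebraic multiplicity.

Put $k_\pm=\sqrt{2(K\pm i\gamma)}$. If no wave returned from the trap, we would have $m_\pm=\mp ik_\pm$. Denote the corresponding $M_L$ and $D$ by $M_0$ and $D_0$, and define

$$C(K,s)=\sup_{\mathrm{Re}\,\gamma\ge0}\|(M_0-M)^{-1}\|. \tag{12}$$

For $\gamma=-i\Omega$ with $0<\Omega<K$, let $D_-$ be (11) evaluated at $m_\pm=-ik_\pm$, and set

$$1+n(\Omega)=|D_-/D_0|^2. \tag{13}$$

This is the intensity gain of a negative-energy wave reflected by the step alone. Accordingly, $n(\Omega)$ is the spontaneous pair-creation spectrum of the step.

**Theorem 3.** *Fix $K>1$ and $s>0$.*

*(a) The constant $C(K,s)$ is finite. For every trap with $|U'|\le\alpha$, every growing mode satisfies*

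$$\Gamma\le C(K,s)\,\alpha. \tag{14}$$

*(b) For the linear ramp $U=-U_s-\alpha x$, let $\alpha\to0$ through the values that give this $s$. Then*

$$\frac{\mathcal N}{2N}\to1,\qquad \sum_j\Gamma_j\to\frac1{2\pi}\int_0^K\ln[1+n(\Omega)]\,d\Omega>0, \tag{15}$$

*where the sum runs over all growing modes.*

Neither part needs a genericity assumption.

### 5.2 Proof of the bound

We first show that $D_0\ne0$ for $\mathrm{Re}\,\gamma\ge0$. By conjugation, take $\gamma$ in the closed first quadrant. Put $R=k_+k_-/2$ and $\delta=\gamma/\sqrt{K+R}$, so that $R^2=K^2+\gamma^2$. Equation (11) becomes

$$D_0=2\eta(R+\gamma)+\delta(2R+2K+B)-2sp. \tag{16}$$

The arguments of $\sigma+s$ and $R$ lie between $0$ and $\arg\gamma$. Hence $\eta-s$, $R$ and $\delta$ lie in the closed first quadrant, and $\mathrm{Im}\,B\ge0$.

With $\tau=p/(\sigma+s)$ we have $\eta=\sigma-\tau$, and therefore

$$B+2=2\sigma^2-2\sigma\tau+\tau^2+2s^2.$$

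Here $\mathrm{Re}\,\sigma^2\ge1$ and $\mathrm{Re}\,\tau^2\ge0$. Also $\mathrm{Re}\,\sigma\tau\le1$, because $p\le1$ and $0\le\mathrm{Re}[\sigma/(\sigma+s)]\le1$. Thus $2K+B$ lies in the first quadrant too.

It follows from (16) that $\mathrm{Im}\,D_0\ge2s\,\mathrm{Im}\,\gamma$. For real $\gamma\ge0$, the same equation gives $D_0\ge2s(K-p)>0$. So $D_0$ has no zeros. At large $|\gamma|$,

$$M_0-M\sim2\sqrt\gamma\begin{pmatrix}1&1\\-1&1\end{pmatrix}$$

uniformly in the half-plane. Hence $C(K,s)$ is finite.

The cavity is controlled by two exact identities:

$$\left[\tfrac12w_+'^2+(1-U+i\gamma)w_+^2\right]'=-U'w_+^2,\qquad \left[\mathrm{Im}\,\bar w_+w_+'\right]'=-2\Gamma|w_+|^2.$$

Integrating over $x<0$ gives $\mathrm{Im}\,m_+<0$ and

$$|m_+^2+k_+^2|\le\frac\alpha\Gamma\,|\mathrm{Im}\,m_+|.$$

Since $\mathrm{Re}\,k_+>0$, we have $|m_+-ik_+|\ge|\mathrm{Im}\,m_+|$, and so $|m_++ik_+|\le\alpha/\Gamma$. In the same way $|m_--ik_-|\le\alpha/\Gamma$. Therefore $\|M_0-M_L\|\le\alpha/\Gamma$.

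A growing mode has $F(0)\ne0$ and $(M_0-M)F(0)=(M_0-M_L)F(0)$. This gives $1\le C\alpha/\Gamma$, which is (14). ∎

### 5.3 Proof of the sum rule

*Step 1: the local equation.* The cavity solutions are Airy functions. At kinetic energy $k^2/2$, their asymptotic phase at the step is $k^3/(3\alpha)-\pi/4$. In particular,

$$\alpha N\to\frac{(2K)^{3/2}}{3\pi}. \tag{17}$$

Fix $\Omega\in(0,K)$, take $k_\pm=\sqrt{2(K\pm\Omega)}$, and write $\gamma=-i\Omega+\alpha\zeta$. Locally uniformly in $\mathrm{Re}\,\zeta>0$, the Airy asymptotics give

$$m_\pm=\mp ik_\pm\frac{1-z_\pm}{1+z_\pm}+o(1),\qquad z_\pm=e^{i\vartheta_\pm-2k_\pm\zeta},$$

where the real phases $\vartheta_\pm$ depend on $\alpha$ and $\Omega$. Thus $(1+z_+)(1+z_-)D=\Pi+o(1)$, with

$$\Pi=D_0+D_+z_++D_-z_-+D_{+-}z_+z_-. \tag{18}$$

The four coefficients are the values of (11) for the four sign choices of $m_\pm$.

*Step 2: the phase average.* At real frequency, the flux $\mathrm{Im}(\bar w_+w_+'+\bar w_-w_-')$ is independent of $x$. The solutions described by $M$ combine an evanescent wave with an outgoing phonon, for which $\kappa_2=-iq$ and $q>0$. A zero of $\Pi$ therefore requires

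$$\mathrm{Im}\,m_+\,|w_+(0)|^2+\mathrm{Im}\,m_-\,|w_-(0)|^2\ge0. \tag{19}$$

Equality holds only for the purely evanescent solution.

Both imaginary parts are negative when $|z_+|<1$ and $1<|z_-|\le\infty$. Hence, for $|z_+|<1$, the function

$$S(z_+)=\frac{D_0+D_+z_+}{D_-+D_{+-}z_+}$$

has a nonvanishing denominator and satisfies $|S|\le1$.

On $|z_+|=1$, a value $|S|=1$ forces equality in (19). The evanescent solution has

$$w_+(0)=-\left[s+\tfrac12(\kappa_1-q)\right]^2\ne0,$$

because $\kappa_1^2=4+q^2$. It therefore fixes $m_+$, and hence $z_+$. So $|S|<1$ almost everywhere on the circle.

Let $\Phi(u)$ be the average of $\ln|\Pi|$ over both phases, at $\mathrm{Re}\,\zeta=u$. This function is convex. Since $\Pi=(D_-+D_{+-}z_+)(z_-+S)$, Jensen's formula gives

$$\Phi(0)=\ln|D_-|,\qquad \Phi(u)=\ln|D_0|\quad\text{for large }u. \tag{20}$$

Raising $|z_+|$ to one cannot decrease the average. A second use of Jensen's formula then gives

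$$\Phi(0)-\Phi(u)\ge\big\langle\min(-\ln|S|,\,2k_-u)\big\rangle_{|z_+|=1}.$$

Dividing by $u$ and letting $u\to0$, we obtain

$$-\Phi'(0^+)\ge2k_-. \tag{21}$$

In particular, $n(\Omega)>0$.

*Step 3: the density of zeros.* We follow the Jensen-function method for almost periodic functions [19]. Choose smooth, compactly supported functions $\chi\ge0$ on $(0,\infty)$ and $f\ge0$ on $\mathbb R$, with $\int f=1$. The sum of $\chi(\mathrm{Re}\,\zeta)f(\mathrm{Im}\,\zeta)$ over the zeros of (18) is continuous in the phases. Since the zeros have density $\nabla^2\ln|\Pi|/2\pi$, the phase average of this sum is $(2\pi)^{-1}\int\chi\,d\Phi'$.

Translating $\mathrm{Im}\,\zeta$ moves the phases in the direction $(k_+,k_-)$. The ratio $k_+/k_-$ is irrational for almost every $\Omega$. Replace $f$ by its average $f_L$ over translations in $[0,L]$. By Weyl's equidistribution theorem, the sum then tends to its phase average as $L\to\infty$, uniformly in the initial phases.

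For the exact growing modes,

$$\alpha\sum_{\Omega_j>0}\chi(\Gamma_j/\alpha)\ge\int_0^Kd\Omega\sum_{\Omega_j>0}\chi(\Gamma_j/\alpha)\,f_L\!\left(\frac{\Omega-\Omega_j}\alpha\right).$$

By Hurwitz's theorem, the inner sum differs by $o(1)$ from the sum over the zeros of (18). Fatou's lemma, applied first as $\alpha\to0$ and then as $L\to\infty$, yields

$$\liminf_{\alpha\to0}\;\alpha\sum_{\Omega_j>0}\chi(\Gamma_j/\alpha)\ge\frac1{2\pi}\int_0^Kd\Omega\int_{u>0}\chi\,d\Phi'. \tag{22}$$

By monotone convergence, (22) holds for every continuous $\chi\ge0$.

*Step 4: no modes are missed.* Take $\chi=1$. By (21) and (17), the right side of (22) is at least

$$\frac1\pi\int_0^Kk_-\,d\Omega=\lim\alpha N.$$

On the other hand, Theorems 1 and 2 give $\mathcal N\le2N$, so conjugation symmetry allows at most $N$ modes with $\Omega_j>0$. Equality therefore holds in (22). This proves $\mathcal N/2N\to1$, and shows that only $o(N)$ modes have $\Omega_j=0$. By (14), their total growth rate tends to zero.

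Finally, apply (22) to $\chi=u$ and to $\chi=\max(C-u,0)$. Since the total masses agree and $\Gamma_j/\alpha\le C$, these choices give matching lower and upper bounds:

$$\sum_{\Omega_j>0}\Gamma_j\to\frac1{2\pi}\int_0^Kd\Omega\int_{u>0}u\,d\Phi'=\frac1{2\pi}\int_0^K\ln\left|\frac{D_-}{D_0}\right|d\Omega.$$

The last equality follows from (20) by integration by parts. Adding the conjugate modes gives (15). ∎

### 5.4 Time scales

The round-trip time on the linear ramp is $T=2\sqrt{2K}/\alpha$. Theorem 3 gives, for the fastest rate and the mean rate,

$$\Gamma_{\max}T\le2\sqrt{2K}\,C(K,s),\qquad \overline\Gamma\,T\to\frac3{4K}\int_0^K\ln[1+n(\Omega)]\,d\Omega.$$

The order $1/T$ in the bound is therefore optimal. Lengthening the cavity divides an asymptotically fixed total rate among more modes. Individual rates depend on interference phases, as in [8], but these phases drop out of the sum.

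The parameters quoted in [7] for $^{87}$Rb are $\mu=8$ nK, $U_s=6.4$ nK and $\alpha=0.258$ nK/μm. They give $K=1.8$ and $T\approx0.13$ s, longer than the 120 ms of evolution considered there. This comparison is only indicative, since the experimental step moves and our background is stationary.

## 6. Conclusions

For a generic stationary state in either geometry, the number of lasing modes is obtained by counting the zeros of two static functions. This establishes the generic form of the Michel–Parentani conjecture. For $N$ fringes in a convex trap, the number is $2N-1$ or $2N$ at every $g_L\ge0$. Switching off the interactions in the cavity therefore does not switch off lasing. For a sharp step and $g_L=0$, the instability has rates of order at most $1/T$, and their sum in a long linear ramp is fixed by the pair-creation spectrum of the step.

These results concern linear stability of stationary states. We have not classified the exceptional states within particular families such as square wells. The constant in (14) diverges when a dark fringe approaches the step, $s\to0$. Extending the rate bound and the sum rule to $g_L>0$ and to a moving step remains open.
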